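\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Families of Subspaces with One Forbidden Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study families of $k$-dimensional subspaces of $\mathbb F_q^n$ in which no two members meet in dimension exactly $\ell$. For $n\ge 2.62k$, all $\ell<k$ and all $q$, we show that the largest such family has size
\[
q^{\max\{(k-\ell)(n-k),\ \ell(n-k)+(k-\ell)^2\}+O(nk^{3/4})}.
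\]
In this range, this gives the sharp exponent in the vector space analogue of the forbidden intersection problem of Erd\H{o}s--S\'os and Frankl--R\"odl. The two terms come from stars and from blow-ups of rank-metric codes, and the transition between them takes place at $(k-2\ell)(n-k)=(k-\ell)^2$. The same result holds for bilinear forms. The proof uses a random walk on the kernels of spread subfamilies, which produces intersections of a prescribed dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a prime power. We write $\cV_n^k$ for the family of $k$-dimensional subspaces of $\mathbb F_q^n$, and $\gauss nk=|\cV_n^k|$. For a family $\cF$ and a subspace $T$, put $\cF[T]=\{A\in\cF: T\subset A\}$. The \emph{distance} between two subspaces $A,B$ of the same dimension is $\dim A-\dim(A\cap B)$. Logarithms are to base $q$, and all implied constants are absolute.

Let $0\le\ell<k$. A family of sets is \emph{$\ell$-avoiding} if no two of its members share exactly $\ell$ elements. A family of subspaces is \emph{$\ell$-avoiding} if no two of its members meet in dimension exactly $\ell$. We denote by $\ex_q(n,k,\ell)$ the largest size of an $\ell$-avoiding family in $\cV_n^k$. Throughout, we put
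\[
d=k-\ell,\qquad m=n-k,
\]
so that $d$ is the forbidden distance.

The simplest $\ell$-avoiding families are the $(\ell+1)$-intersecting ones, in which all intersections have dimension larger than $\ell$. Ihringer and Kupavskii~\cite{IK} described the structure of large families of this kind by means of subspace spreadness. An $\ell$-avoiding family may have intersections on both sides of $\ell$, and it need not have any low-dimensional structure. The aim of this paper is to determine how large such a family can be when $n$, $k$ and $\ell$ grow together.

\medskip
We first recall what is known.

\subsection{One forbidden intersection for sets}
The problem for sets is due to Erd\H{o}s and S\'os~\cite{Erd}. For fixed $k$, Frankl and F\"uredi~\cite{FF} found two regimes.

\begin{Theorem}[Frankl--F\"uredi Theorem]
For fixed $k>\ell$ and $n\to\infty$, the largest $\ell$-avoiding family of $k$-subsets of an $n$-set has size of order $n^{\max\{\ell,\,k-\ell-1\}}$. If $k\ge2\ell+2$ and $n$ is large, then its size is $\binom{n-\ell-1}{k-\ell-1}$.
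\end{Theorem}

For $k\ge 2\ell+2$ the extremal family consists of all sets containing $\ell+1$ given elements. For $k\le 2\ell+1$, Frankl~\cite{Fr} considered all $k$-subsets of the blocks of a packing of $(2k-\ell-1)$-sets. The range in which $(\ell+1)$-intersecting families are known to be extremal was extended in~\cite{EKeL,KL,KZ}. When $n,k,\ell$ are proportional, and apart from the boundary cases, Frankl and R\"odl~\cite{FR} proved that an $\ell$-avoiding family has exponentially small density. In this regime the basic question is to find the correct exponent.

\subsection{One forbidden intersection for vector spaces}
A \emph{star} consists of all $k$-subspaces through a given $(\ell+1)$-subspace. It has size $\gauss{m+d-1}{d-1}=q^{dm+O(n)}$. By the following theorem of Frankl and Wilson~\cite{FW}, no $(\ell+1)$-intersecting family is larger.

\begin{Theorem}[Frankl--Wilson Theorem]\label{thm:FW}
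Let $n\ge 2k$ and $0\le r\le k$. If all distances in $\cG\subset\cV_n^k$ are at most $r$, then $|\cG|\le\gauss{n-k+r}{r}$.
\end{Theorem}

The classical tool for other restrictions on intersections is due to Frankl and Graham~\cite{FG}. We state the two cases that we need.

\begin{Theorem}[Frankl--Graham Theorem]\label{thm:FG}
Let $\cG\subset \cV_n^k$.
\begin{enumerate}
\item If exactly $s$ non-zero distances occur in $\cG$, then $|\cG|\le\gauss ns$.
\item If $1\le b\le k\le n/2$ and no non-zero distance in $\cG$ is divisible by $b$, then $|\cG|\le \gauss n{b-1}$.
\end{enumerate}
\end{Theorem}

For $\ell<k/2$, part~2 gives $\log\ex_q(n,k,\ell)\le dm+d\ell+O(n)$. Ellis, Kindler and Lifshitz~\cite{EKiL} studied the corresponding problem for invertible matrices, and proved that the analogues of stars are extremal when the dimension is large in terms of $\ell$. For recent work on matrix spaces, see Kelman, Lindzey and Sheinfeld~\cite{KLS}.

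Our main result determines the exponent for every $\ell$. Put
\[
\Phi(n,k,\ell)=\max\{dm,\ \ell m+d^2\}.
\]

\begin{Theorem}[Forbidden Intersection Theorem for Vector Spaces]\label{thm:main}
Let $0\le \ell<k$. Suppose that $n\ge\frac{3+\sqrt5}{2}k$ or that $n\ge 3k-\ell$. Then, for every $q$,
\[
\log\ex_q(n,k,\ell)=\Phi(n,k,\ell)+O(nk^{3/4}).
\]
\end{Theorem}

The first term of $\Phi$ comes from stars. The second comes from a blow-up of a rank-metric code, which plays the role of Frankl's packing construction; see Lemma~\ref{lem:code}. The first term is the larger one precisely when
\[
(k-2\ell)(n-k)\ge (k-\ell)^2 .
\]
Thus, for proportional parameters, the transition is not at $\ell=k/2$. For example, if $n=3k$ and $\ell=xk$, then
\[
\frac{\log \ex_q(n,k,\ell)}{k^2}=O(k^{-1/4})+\begin{cases}2-2x&\text{if }x\le\sqrt2-1,\\ 1+x^2&\text{if }x\ge \sqrt2-1.\end{cases}
\]

The difficult part of Theorem~\ref{thm:main} is the upper bound for $\ell<k/2$. There the exponent given by Theorem~\ref{thm:FG} exceeds $\Phi$ by $\min\{d\ell,(k-2\ell)(m-d)\}$, which has order $k^2$ whenever $\ell/k$ is bounded away from $0$ and $1/2$. For larger $\ell$, our construction and Theorem~\ref{thm:FG} already give a more precise answer.

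\begin{Proposition}\label{prop:const}
If $k\le2\ell+1$ and $n\ge 3k-\ell$, then
\[
q^{\ell m+d(d-1)}\le \ex_q(n,k,\ell)\le 16\,q^{\ell m+d(d-1)}.
\]
\end{Proposition}

Theorem~\ref{thm:main} also settles the exponent for rectangular bilinear forms.

\begin{Corollary}\label{cor:bil}
Let $1\le d\le k$ and $m\ge\frac{1+\sqrt5}{2}k$. The largest set of $k\times m$ matrices over $\mathbb F_q$ in which no difference has rank exactly $d$ has size
\[
q^{\max\{dm,\ (k-d)m+d^2\}+O(mk^{3/4})}.
\]
\end{Corollary}

We do not determine the extremal families themselves, and we do not find the exponent in the whole range $2k\le n<2.62k$; see Section~\ref{sec:future}.

\subsection{The method}
As in the Delta-system method~\cite{DEF,FF}, in spread approximation~\cite{KZ} and in the peeling procedure for subspaces~\cite{IK}, we replace a spread subfamily by its kernel. This preserves the property of being $\ell$-avoiding. The difficulty is that the dimensions of the kernels, and of their intersections, may jump over $\ell$.

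We get around it in three stages. First, we pass to smaller and smaller kernels until the jump from one level to the next is short. Second, we run a random walk on the kernels of this level. It reaches every distance in a long arithmetic progression, and Theorem~\ref{thm:FG} bounds the common difference. Third, we attach the walk to a pair of members of $\cF[T]$ for a random subspace $T$. This turns one forbidden distance in $\cF$ into a progression of forbidden distances in a large part of $\cF[T]$, which is enough for a sharp bound.

Section~\ref{sec:gauss} contains elementary estimates. The three stages are carried out in Section~\ref{sec:walk}. In Section~\ref{sec:size} we give the constructions and prove the results stated above, and Section~\ref{sec:future} lists open problems.

\section{Gaussian coefficients and random subspaces}\label{sec:gauss}

We use the standard estimates
\begin{equation}\label{eq:gauss}
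q^{b(a-b)}\le\gauss ab\le 4q^{b(a-b)},\qquad \gauss ab\le q^{ab},\qquad \gauss a1<q^a .
\end{equation}

\begin{Lemma}\label{lem:random}
Let $T$ be a uniformly random $t$-subspace of $X$, and let $K\subset X$ have codimension $r$. Then $\PP(T\subset K)\le q^{-rt}$ and $\PP(T+K\ne X)\le q^{r-t}$.
\end{Lemma}
\begin{proof}
Choose a basis of $T$ one vector at a time. Given that the earlier vectors lie in $K$, the next one does so with probability at most $q^{-r}$. This gives the first bound. If $T+K\neq X$, then $T$ lies in one of the fewer than $q^r$ hyperplanes of $X$ through $K$. This gives the second.
\end{proof}

\begin{Lemma}\label{lem:average}
Let $\cG\subset\cV_n^k$. Suppose that each $A\in \cG$ marks at least a $\theta$-fraction of its $t$-subspaces. Then some $t$-subspace is marked by at least $\frac\theta4q^{-tm}|\cG|$ members.
\end{Lemma}
\begin{proof}
The average number of marks on a $t$-subspace is at least $\theta|\cG|\gauss kt/\gauss nt$. Now apply \eqref{eq:gauss}.
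\end{proof}

\section{Spread subfamilies and walks on their kernels}\label{sec:walk}

In this section $\cF\subset\cV_n^k$ is a non-empty $\ell$-avoiding family, and $k$ is larger than a suitable absolute constant. We put
\[
w=\lceil k^{3/4}\rceil,\qquad \sigma=d+w.
\]

\subsection{Heavy and light families}
The \emph{kernel} of a family is the intersection of its members. A family $\cQ\subset\cV_n^k$ is \emph{heavy} if $|\cQ|\ge2$ and every subspace that strictly contains the kernel lies in at most $q^{-\sigma}|\cQ|$ members. This is a weak form of the subspace spreadness of~\cite{IK}. A family is \emph{light} if it has no heavy subfamily.

The first part of the next lemma is the usual bound obtained by repeated restriction, as in~\cite{DEF,IK}. The second part shows that each forbidden distance saves one restriction, provided that no two forbidden distances are consecutive.

\begin{Lemma}\label{lem:light}
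Let $\cQ\subset\cV_n^k$ be a non-empty light family whose members contain a common $(k-i)$-subspace $T$.
\begin{enumerate}
\item We have $\log|\cQ|\le\sigma i$.
\item Suppose that $i\le d$, that $I\subset\{1,\dots,i\}$ contains no two consecutive integers, and that no distance in $\cQ$ belongs to $I$. Then
\[
\log|\cQ|\le\sigma(i-|I|)+|I|.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $X_i=T$. For $h=i,\dots,1$, choose $X_{h-1}\supset X_h$ of dimension $k-h+1$ with $|\cQ[X_{h-1}]|$ as large as possible, and define $c_h$ by
\[
|\cQ[X_{h-1}]|=q^{-c_h}|\cQ[X_h]|.
\]
Then $X_0\in\cQ$ and $\log|\cQ|=\sum_{h=1}^ic_h$. If $c_h\ge \sigma$, then $\cQ[X_h]$ is heavy. Hence $c_h<\sigma$ for all $h$, which proves part~1.

We turn to part~2. A union bound over the $1$-subspaces of $Z/X_h$ shows the following.
\begin{itemize}
\item[$(*)$] If $Z\supset X_h$ and $\dim Z/X_h\le c_h$, then $A\cap Z=X_h$ for some $A\in\cQ$.
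\end{itemize}
For $h\in I$, let $h'$ be the largest index in $\{1,\dots,h-1\}$ with $c_{h'}\ge h$, and let $h'=0$ if there is none. We claim that
\begin{equation}\label{eq:bad}
c_h<h-h'.
\end{equation}
Otherwise $(*)$ gives $A\in\cQ$ with $A\cap X_{h'}=X_h$. Then $\dim (A+X_{h'})/X_{h'}=h$. There is $B\in\cQ$ with $B\cap(A+X_{h'})=X_{h'}$: use $(*)$ if $h'\geq1$, and take $B=X_0$ if $h'=0$. Now $A\cap B=X_h$, so $A$ and $B$ are at distance $h\in I$, a contradiction.

Let $y\in\{1,\dots,i\}\setminus I$. If $h\in I$ and $h'<y<h$, then $c_y<h$. Since $h+2\le\sigma$, the interval $(h,h+2]$ is contained in $(c_y,\sigma]$. These intervals are disjoint for distinct $h\in I$, and therefore
\[
\sigma-c_y\ge2\,|\{h\in I:h'<y<h\}|.
\]
For fixed $h\in I$, at least half of the integers strictly between $h'$ and $h$ lie outside $I$. Indeed, the successor of an element of $I$ in this range is again in the range and is not in $I$. Summing over $y$ and using \eqref{eq:bad}, we get
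\[
\sum_{y\notin I}(\sigma-c_y)\ge\sum_{h\in I}(h-h'-1)\ge\sum_{h\in I}(c_h-1).
\]
This rearranges to the required bound.
\end{proof}

For every subspace $T$, remove heavy subfamilies from $\cF[T]$ one at a time for as long as possible. This partitions $\cF[T]$ into heavy families and a light remainder $\cR_T$. We fix these partitions. For $A\in\cF$, let $\rho(A)$ be the largest $t$ such that $A\notin\cR_T$ for at least half of the $t$-subspaces $T\subset A$. If there is no such $t$, put $\rho(A)=-1$. Note that $\rho(A)\le k-1$.

\subsection{Free subspaces}
A subspace $X$ is \emph{free} if for every $Z\supset X$ with $\dim Z/X\le d$ there is $A\in\cF$ with $A\cap Z=X$. In particular, the members of $\cF$ are free, and each free subspace lies in a member of $\cF$.

A random subspace $S\supset X$ is \emph{$p$-generic over $X$} if $\PP(S\cap Z\neq X)\le p$ for every $Z\supset X$ with $\dim Z/X\le d$. By a union bound, a uniformly random member of a heavy family is $q^{-w}$-generic over the kernel of that family.

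\begin{Lemma}\label{lem:free}
The following hold.
\begin{enumerate}
\item If $X$ and $Y$ are free, then $\dim(X\cap Y)\ne\ell$.
\item If some random free subspace is $p$-generic over $X$ with $p<1$, then $X$ is free.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $\dim(X\cap Y)=\ell$. Then $\dim(X+Y)/X\le d$, so some $A\in\cF$ satisfies $A\cap(X+Y)=X$. Thus $A\cap Y=X\cap Y$ and $\dim(A+Y)/Y=d$. Hence some $B\in\cF$ satisfies $B\cap(A+Y)=Y$. Now $A\cap B=X\cap Y$, a contradiction.

For part~2, let $Z\supset X$ with $\dim Z/X\le d$. Choose a free $S$ with $S\cap Z=X$, and then $A\in\cF$ with $A\cap(S+Z)=S$. Then $A\cap Z=X$.
\end{proof}

A \emph{$(j,t,p)$-system} is a random pair of subspaces $X\subset S$ of fixed dimensions, with $S$ always free, $\dim S/X=j\ge1$ and $\dim X\ge t$, that has the following two properties.
\begin{itemize}
\item[(S1)] Conditioned on any value of $X$, the subspace $S$ is $p$-generic over $X$.
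\item[(S2)] Conditioned on any value of $S$, we have $\PP(X\subset H)\le k^3q^{-rt}$ for every $r$ and every $H\subset S$ of codimension $r$.
\end{itemize}
If $p<1$, then all values of $X$ are free by Lemma~\ref{lem:free}. We obtain systems from the following lemma.

\begin{Lemma}\label{lem:extract}
Let $S$ be a random free subspace of fixed dimension, and let $T$ be a uniformly random $t$-subspace of $S$. Let $\lambda$ be a function of $(S,T)$, and let $Y$ be a subspace determined by $\lambda$, with $T\subset Y\subset S$. Let $E$ be an event with $\PP(E)\ge\frac1{8k}$ on which $Y\ne S$. Suppose that, conditioned on any value that $\lambda$ takes on $E$, the subspace $S$ is $p$-generic over $Y$.

Then for some $j$ there is a $(j,t,k^3p)$-system all of whose values are values of $(Y,S)$ on $E$.
\end{Lemma}
\begin{proof}
Choose $j$ so that $E'=E\cap\{\dim S/Y=j\}$ has probability $\theta\ge\frac1{8k^2}$. Call an event of the form $\{S=s\}$ or $\{\lambda=\lambda_0\}$ a fibre. As long as some fibre $N$ satisfies $0<\PP(E'\mid N)<\theta/4$, remove $N$ from $E'$. Each fibre is used at most once, so we remove probability at most $\theta/2$ in total. In the end $E'$ has positive probability, and $\PP(E'\mid N)\ge\theta/4\ge k^{-3}$ for every fibre $N$ that meets it.

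Take the distribution of $(Y,S)$ conditioned on $E'$. Within a fibre, this conditioning increases probabilities by a factor of at most $k^3$. For the fibres of $\lambda$ this gives (S1), after averaging over the values of $\lambda$ with the same $Y$. For the fibres of $S$ it gives (S2), by Lemma~\ref{lem:random} and since $Y\subset H$ implies $T\subset H$.
\end{proof}

The next lemma is the first stage of the method. If the jump $j$ is long, then there is another system one level lower, and $t$ drops only by $1$.

\begin{Lemma}\label{lem:descent}
Let $(X,S)$ be a $(j,t,p)$-system with $j>k^{1/3}$, $t\ge1$ and $p<1$. Then for some $j'$ there is a $(j',t-1,k^5p)$-system whose larger subspace is always a value of $X$.
\end{Lemma}
\begin{proof}
Put $a=\dim S$. Given $(X,S)$, let $T$ be a uniformly random $(t-1)$-subspace of $X$. Let $X'$ be a conditionally independent copy of $X$ given $(S,T)$. By (S2) with $r=j$ and \eqref{eq:gauss},
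\begin{align*}
\PP(X=X'\mid S)&\le\sum_u\max_x\PP(X=x,\,T=u\mid S)\\
&\le\gauss a{t-1}\,k^3q^{-jt}\,\gauss{a-j}{t-1}^{-1}\le 4k^3q^{-j}\le\frac14 .
\end{align*}

For each value $u$ of $T$, consider partitions of the set of values that $X$ takes when $T=u$. Given such a partition, let $Y$ be the kernel of the part containing $X$. Choose the partition that maximizes
\begin{equation}\label{eq:potential}
\PP(X\text{ and }X'\text{ lie in the same part}\mid T=u)+\frac1{2k}\,\mathbb E(\dim Y\mid T=u).
\end{equation}
The partition with one part gives a value of at least $1$, and the second term is always at most $\frac12$. Hence $X$ and $X'$ lie in the same part with probability at least $\frac12$. If they are also distinct, then $Y\ne X$. Therefore $\PP(Y\ne X)\ge\frac14$.

Fix $u$ and a part $\cQ$ with kernel $Y$. In this paragraph all probabilities are conditioned on $T=u$. Let $Z\supset Y$ with $\dim Z/Y\le d$, and refine $\cQ$ according to the value of $X\cap Z$. For $X\in\cQ$ we have $\dim(X+Z)/X\le d$. Since $S$ and $T$ are independent given $X$, (S1) yields
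\[
\PP(X\in\cQ,\ S\cap Z\ne X\cap Z)\le p\,\PP(X\in\cQ).
\]
The same holds for $X'$. If the refinement separates $X$ from $X'$, then one of $X\cap Z$ and $X'\cap Z$ differs from $S\cap Z$. So the first term of \eqref{eq:potential} decreases by at most $2p\,\PP(X\in\cQ)$. The kernel of the new part of $X$ contains $X\cap Z$, so the second term increases by at least $\frac1{2k}\PP(X\in\cQ,\ X\cap Z\ne Y)$. By maximality,
\[
\PP(X\cap Z\ne Y\mid X\in\cQ)\le4kp .
\]

Thus, given $T$ and the part containing $X$, the subspace $X$ is $4kp$-generic over $Y$. Apply Lemma~\ref{lem:extract} with $X$ in place of $S$, with $\lambda$ recording $T$ and the part, and with $E=\{Y\ne X\}$.
\end{proof}

\subsection{Walks}
In a $(j,t,p)$-system we can move from $X$ up to a random $S$ and then down to a new random $X$. Such a move typically covers distance $j$. The following lemma provides moves of other lengths.

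Let $(X,S)$ be a $(j,t,p)$-system with $t\ge w$. Given $(X,S)$, let $T$ be a uniformly random $w$-subspace of $X$. Let $\Omega$ be the set of values of $(T,X,S)$. For $e\geq1$, two triples $(u,x,s),(u,x',s)\in\Omega$ are \emph{$e$-neighbours} if $x$ and $x'$ are at distance $e$. Note that this forces $e\le j$.

\begin{Lemma}\label{lem:short}
There are a set $D\subset\{1,\dots,j\}$ and a non-empty event $E^*\subset\Omega$ with the following properties.
\begin{enumerate}
\item For each $e\in D$, every triple in $E^*$ has an $e$-neighbour in $E^*$.
\item We have $\PP(E^*\mid X=x)\ge\frac14(4k)^{-j}$ for every value $x$ of $X$ on $E^*$.
\item The number $g=\gcd(D\cup\{j\})$ satisfies $g\,(t-w-4\log(4k))\le\dim S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $E\subset\Omega$, let $D(E)$ be the set of all $e$ such that $E$ contains a pair of $e$-neighbours. Choose $E$ to maximize $\PP(E)(4k)^{-|D(E)|}$, and put $D=D(E)$. Comparison with $\Omega$ gives $\PP(E)\ge(4k)^{-j}$.

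Start with $E^*=E$ and apply the following two rules for as long as possible. If a triple of $E^*$ has no $e$-neighbour in $E^*$ for some $e\in D$, move it from $E^*$ to a set $E_e$. If $0<\PP(E^*\mid X=x)<\PP(E)/4$, delete from $E^*$ all triples with $X=x$.

No two triples of $E_e$ are $e$-neighbours, since the later one was still in $E^*$ when the earlier one was moved. So $D(E_e)\subset D\setminus\{e\}$, and the choice of $E$ gives $\PP(E_e)\le\PP(E)/(4k)$. Hence each rule removes probability at most $\PP(E)/4$ in total. The final $E^*$ is non-empty and satisfies parts 1 and~2.

Put $a=\dim S$. For given $u$ and $s$, part~1 of Theorem~\ref{thm:FG} shows that at most $q^{a|D|}$ subspaces $x$ satisfy $(u,x,s)\in E$. Together with (S2), this gives
\[
(4k)^{-j}\le\PP(E)\le\gauss aw\,q^{a|D|}\,k^3q^{-jt}\,\gauss{a-j}w^{-1}\le4k^3q^{a|D|-j(t-w)}.
\]
Thus $a|D|\ge j(t-w-4\log(4k))$. Since $|D|\le j/g$, part~3 follows.
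\end{proof}

Let $A\in\cF$ and $1\le e\le d$. We say that $e$ is \emph{attainable at $A$} if there is a random free subspace $X$ such that, for every $Z\supset A$ with $\dim Z/A\le d-e$,
\begin{equation}\label{eq:attain}
\PP\big(X\cap Z\subset A\text{ and }\dim(X\cap Z)=k-e\big)\ge\tfrac12 .
\end{equation}
It is important that the distribution of $X$ does not depend on $Z$. Taking $Z=A$ and using Lemma~\ref{lem:free}, we see that $d$ is never attainable. The second stage of the method is the following proposition.

\begin{Proposition}\label{prop:walk}
Let $\cF_1\subset\cF$ with $|\cF_1|\ge|\cF|/(k+1)$, and suppose that $\rho(A)=\rho\ge3w$ for all $A\in\cF_1$. Then for at least half of the members $A\in\cF_1$ there are positive integers $\delta$ and $g$ such that
\begin{equation}\label{eq:deltag}
\delta\le k-\rho+w,\qquad g(\rho-2w)\le k-\delta,
\end{equation}
and every $e\equiv\delta\pmod g$ with $\delta\le e\le\min\{d,\ \delta+\rho-w\}$ is attainable at $A$.
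\end{Proposition}

\begin{proof}
It suffices to find one such member in an arbitrary subfamily $\cG\subset\cF_1$ with $|\cG|\ge|\cF_1|/2$.

\medskip\noindent
\textbf{Step 1: A system with a short jump.}
Let $S$ be a uniformly random member of $\cF$, and let $T$ be a uniformly random $\rho$-subspace of $S$. Let $\lambda$ record $T$ and the part of $\cF[T]$ containing $S$, and let $Y$ be the kernel of this part. Given $\lambda$, the subspace $S$ is uniformly distributed on its part. The event $\{S\in\cG,\ S\notin\cR_T\}$ has probability at least $\frac1{4(k+1)}\ge\frac1{8k}$, and on this event the part is heavy. So Lemma~\ref{lem:extract} gives a $(j_0,\rho,k^3q^{-w})$-system whose larger subspace always belongs to $\cG$.

Apply Lemma~\ref{lem:descent} for as long as the jump exceeds $k^{1/3}$. Each application lowers the dimension of the larger subspace by more than $k^{1/3}$, so there are at most $k^{2/3}$ applications. We arrive at a $(j,t,p)$-system $(X,S)$ with
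\begin{equation}\label{eq:jtp}
j\le k^{1/3},\qquad t\ge\rho-k^{2/3},\qquad p\le k^{5k^{2/3}+3}q^{-w}.
\end{equation}
The last two bounds hold at every stage and imply $t\ge w$ and $p<1$, so all applications are valid. Every value of $X$ is free and lies in a member of $\cG$.

Take $D$, $E^*$ and $g$ from Lemma~\ref{lem:short}. Let $X_0$ be a value of $X$ on $E^*$, and choose $A\in\cG$ with $X_0\subset A$. Put
\[
\delta_0=k-\dim X_0,\qquad\delta=\delta_0+j^2 .
\]
Since $\dim X_0\ge t$, we have $\delta\le k-\rho+2k^{2/3}\le k-\rho+w$. By \eqref{eq:jtp} we also have $t-w-4\log(4k)\ge\rho-2w+j+j^2$. Hence Lemma~\ref{lem:short} gives
\[
g(\rho-2w)\le\dim S-j-j^2=k-\delta.
\]
This proves \eqref{eq:deltag}.

\medskip\noindent
\textbf{Step 2: Definition of the walk.}
Let $e$ be as in the statement. Then $e-\delta_0$ is a multiple of $g$ and is at least $j^2$. Modulo $j$, every multiple of $g$ is a sum of elements of $D$. A shortest such sum has fewer than $j$ terms, because its partial sums are distinct modulo $j$. So we can write
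\[
e-\delta_0=e_1+\dots+e_N,
\]
where, for some $0\le b<j$, we have $e_1,\dots,e_b\in D$ and $e_{b+1}=\dots=e_N=j$. We define random subspaces $X_1,\dots,X_N$ successively.
\begin{itemize}
\item For $i\le b$, sample $(T_i,X_{i-1},S_i)$ from $\Omega$ conditioned on $E^*$ and on $X=X_{i-1}$. Let $(T_i,X_i,S_i)$ be an $e_i$-neighbour of this triple in $E^*$, selected by a fixed rule.
\item For $i>b$, sample $S_i$ from the distribution of $S$ given $X=X_{i-1}$. Then sample $X_i$ from the distribution of $X$ given $S=S_i$.
\end{itemize}
The subspace $X_N$ is free. It remains to check \eqref{eq:attain} for it.

\medskip\noindent
\textbf{Step 3: Analysis of the walk.}
Fix $Z\supset A$ with $\dim Z/A\le d-e$, and put $\delta_i=\delta_0+e_1+\dots+e_i$. Say that $X_i$ is \emph{good} if $X_i\cap Z$ is a subspace of $A$ of dimension $k-\delta_i$. Clearly, $X_0$ is good.

Condition on the walk up to a good $X_{i-1}$, and put $K=X_{i-1}\cap Z$. Then
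\[
\dim(X_{i-1}+Z)/X_{i-1}=\dim Z/K\le d-e+\delta_{i-1}\le d .
\]
Put $\eta=4(4k)^j$. By (S1) and part~2 of Lemma~\ref{lem:short}, we have $S_i\cap Z=K$ except with probability at most $\eta p$. In that case $X_i\cap Z=X_i\cap K$. Thus $X_i$ is good provided that $X_i\cap K$ has codimension $e_i$ in $K$.

Suppose that $i\le b$. The codimension of $K$ in $X_{i-1}$ is $\delta_{i-1}-\delta_0\le j^2$. By Lemma~\ref{lem:random}, we have $T_i+K=X_{i-1}$ except with probability at most $\eta q^{j^2-w}$. In that case the subspace $M=X_{i-1}\cap X_i$, which contains $T_i$, satisfies $M+K=X_{i-1}$. Since $M$ has codimension $e_i$ in $X_{i-1}$, the subspace $X_i\cap K=M\cap K$ has codimension $e_i$ in $K$.

Suppose that $i>b$. The codimension of $K$ in $S_i$ is $\delta_i-\delta_0\le e-\delta_0\le j^2+\rho-w$. Apply (S2) to the hyperplanes of $S_i$ through $K$. We get $X_i+K=S_i$ except with probability at most
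\[
k^3q^{j^2+\rho-w-t}\le k^3q^{2k^{2/3}-w}.
\]
In that case $X_i\cap K$ has codimension $j=e_i$ in $K$.

By \eqref{eq:jtp}, each of the three exceptional probabilities is at most $q^{-w/2}$. Since $N\le k$, the subspace $X_N$ is good with probability at least $1-2kq^{-w/2}\ge\frac12$.
\end{proof}

The third stage converts attainable numbers into forbidden distances. Call a $t$-subspace $T\subset A$ \emph{clean for $A$} if, for every $e\le t-w$ that is attainable at $A$, no member of $\cF[T]$ is at distance $d-e$ from $A$.

\begin{Lemma}\label{lem:clean}
For all $A\in\cF$ and $0\le t\le k$, at least three quarters of the $t$-subspaces of $A$ are clean for $A$.
\end{Lemma}
\begin{proof}
Fix an attainable $e\le t-w$, and let $X$ be as in \eqref{eq:attain}. Let $T$ be a uniformly random $t$-subspace of $A$, independent of $X$. By Lemma~\ref{lem:random}, the event
\[
E=\{\dim(X\cap A)=k-e,\ \ (X\cap A)+T\ne A\}
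\]
has probability at most $q^{e-t}\le q^{-w}$.

Now fix a value of $T$ for which some $C\in\cF[T]$ is at distance $d-e$ from $A$, and apply \eqref{eq:attain} with $Z=A+C$. With probability at least $\frac12$, the subspace $K=X\cap Z$ equals $X\cap A$ and has dimension $k-e$. Then $X\cap C=K\cap(A\cap C)$. If also $K+T=A$, then $K+(A\cap C)=A$, and so
\[
\dim(X\cap C)=(k-e)+(k-d+e)-k=\ell .
\]
This contradicts Lemma~\ref{lem:free}. Hence $\PP(E\mid T)\ge\frac12$ for every such $T$, and these $T$ form a fraction of at most $2q^{-w}$. Summing over at most $k$ values of $e$ completes the proof.
\end{proof}

\section{The size of \texorpdfstring{$\ell$}{l}-avoiding families of subspaces}\label{sec:size}

We begin with the lower bound and Proposition~\ref{prop:const}. We then prove the upper bound in a somewhat wider range than is needed, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:bil}.

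\subsection{Blow-ups of rank-metric codes}
Identify a $k\times m$ matrix $M$ with the row space of $(I_k\mid M)$, which belongs to $\cV_n^k$. The distance between two such subspaces is the rank of the difference of the two matrices.

\begin{Lemma}\label{lem:code}
Let $x,y\ge0$ be integers with $x+y=d-1$ and $\min\{k-x,m-y\}\ge d$. Then there is a set of $q^{km-d\max\{k-x,\,m-y\}}$ matrices of size $k\times m$ with no difference of rank $d$. In particular, if $n\ge3k-\ell$, then $\ex_q(n,k,\ell)\ge q^{\ell m+d(d-1)}$.
\end{Lemma}
\begin{proof}
By a theorem of Delsarte~\cite{Del}, the space of $(k-x)\times(m-y)$ matrices has a subspace $\mathcal C$ of codimension $d\max\{k-x,m-y\}$ whose non-zero elements have rank at least $d+1$. Take all $k\times m$ matrices that belong to $\mathcal C$ after the deletion of the first $x$ rows and the first $y$ columns. If two of them give the same element of $\mathcal C$, their difference has rank at most $x+y=d-1$. Otherwise it has rank at least $d+1$. For the last assertion, take $x=0$ and note that $m-d+1\ge k$.
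\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:const}]
The lower bound is Lemma~\ref{lem:code}. For the upper bound we restrict to a link, as Frankl~\cite{Fr} did for sets. Let $\cF$ be $\ell$-avoiding and put $t=k-2d+1\ge0$. By Lemma~\ref{lem:average}, $|\cF|\le4q^{tm}|\cF[T]|$ for some $t$-subspace $T$. Modulo $T$, the family $\cF[T]$ consists of $(2d-1)$-subspaces of an $(m+2d-1)$-dimensional space, and none of its non-zero distances is divisible by $d$. By Theorem~\ref{thm:FG}, $|\cF[T]|\le4q^{(d-1)(m+d)}$. Finally, $tm+(d-1)(m+d)=\ell m+d(d-1)$.
\end{proof}

\subsection{The upper bound}

\begin{Theorem}\label{thm:upper}
Let $n\ge2k$, and suppose that at least one of the following holds:
\begin{enumerate}
\item $k\le3\ell$;
\item $(k-2\ell)m\ge kd$;
\item $m\ge2d$.
\end{enumerate}
Then $\log\ex_q(n,k,\ell)\le\Phi(n,k,\ell)+O(nk^{3/4})$.
\end{Theorem}

\begin{proof}
In Steps 1--4 we assume (1) or (2). Condition (3) is reduced to (1) in Step~5.

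Let $\cF\subset\cV_n^k$ be a non-empty $\ell$-avoiding family. We use the notation of Section~\ref{sec:walk}. The bound $\log|\cF|\le km+2$ suffices if $k$ is bounded or if $d<3w$. So assume that $k$ is large and $d\ge 3w$. Choose $\rho$ so that the family $\cF_1=\{A\in\cF:\rho(A)=\rho\}$ has size at least $|\cF|/(k+1)$.

\medskip\noindent
\textbf{Step 1: Small $\rho$.}
Suppose that $\rho<\ell+3w$, and put $t=\ell+3w\le k$. Every $A\in\cF_1$ belongs to $\cR_T$ for at least half of its $t$-subspaces $T$. By Lemma~\ref{lem:average} and part~1 of Lemma~\ref{lem:light},
\[
\log|\cF|\le tm+\sigma(k-t)+O(k)\le\ell m+d^2+O(wn),
\]
as required.

From now on $\rho\ge\ell+3w$. The numbers $\delta$ and $g$ in Proposition~\ref{prop:walk} are at most $k$. So there is a subfamily $\cF_2\subset\cF_1$ of size at least $|\cF_1|/(2k^2)$ whose members satisfy the conclusion of that proposition with the same $\delta$ and $g$. By \eqref{eq:deltag}, we have $\delta\le d$.

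\medskip\noindent
\textbf{Step 2: The case $g=1$.}
Put $t=\delta+\rho-w$. Since $d$ is not attainable, we have $t<d$. By Lemmas~\ref{lem:clean} and~\ref{lem:average}, there is a $t$-subspace $T$ such that the family $\cQ$ of members of $\cF_2$ for which $T$ is clean satisfies
\[
\log|\cF|\le tm+\log|\cQ|+O(k).
\]
All $e$ with $\delta\le e\le t-w$ are attainable at all members of $\cQ$. So $\cQ$ has no distance in the interval $[d-t+w,\ d-\delta]$. On the other hand, its members contain $T$, so all its distances are at most $k-t=k-\delta-\rho+w\le d-\delta$. Hence all its distances are smaller than $d-t+w$. Theorem~\ref{thm:FW} gives $\log|\cQ|\le(d-t+w)m+2$, and therefore
\[
\log|\cF|\le dm+O(wn).
\]

\medskip\noindent
\textbf{Step 3: The case $g\ge2$ under condition (2).}
If $g\ge 2$, then \eqref{eq:deltag} gives
\begin{equation}\label{eq:half}
2\rho+\delta\le k+4w .
\end{equation}
Put $t=\rho+1$, and let $A\in\cF_2$. By the definition of $\rho(A)$ and Lemma~\ref{lem:clean}, at least a quarter of the $t$-subspaces $T\subset A$ are clean for $A$ and satisfy $A\in\cR_T$. By Lemma~\ref{lem:average}, there are a $t$-subspace $T$ and a light family $\cQ\subset\cF_2[T]$ such that $T$ is clean for all members of $\cQ$ and
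\begin{equation}\label{eq:link}
\log|\cF|\le\rho m+\log|\cQ|+O(n).
\end{equation}

Part~1 of Lemma~\ref{lem:light} gives $\log|\cQ|\le d(k-\rho)+O(wk)$. Since $m\ge d$ and $\rho\le k/2+2w$, we obtain
\[
\log|\cF|\le\tfrac12k(m+d)+O(wn).
\]
Condition (2) says that $kd\le(2d-k)m$, that is, $\frac12k(m+d)\le dm$.

\medskip\noindent
\textbf{Step 4: The case $g\ge2$ under condition (1).}
Both \eqref{eq:half} and \eqref{eq:link} remain valid, and we keep $t$, $T$ and $\cQ$ from Step~3. By \eqref{eq:deltag} we have $g(\ell+w)\le k\le3\ell$, so $g=2$. Subtracting $\rho\ge\ell+3w$ from \eqref{eq:half} gives $\rho-w\le d-1$.

Consider the integers $e\equiv\delta\pmod2$ with
\[
\max\{\delta,\ \rho-\ell+1\}\le e\le\rho-w .
\]
They are attainable at all members of $\cQ$ and are at most $t-w$. So the set $I$ of the corresponding numbers $d-e$ contains no distance of $\cQ$. Moreover, $I\subset\{1,\dots,k-t\}$, no two elements of $I$ are consecutive, and $|I|\ge(\ell-\delta-w-1)/2$. Since $k-t\le d$, part~2 of Lemma~\ref{lem:light} gives
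\[
\log|\cQ|\le d(k-\rho)-\tfrac12d(\ell-\delta)+O(wk).
\]
Substitute this into \eqref{eq:link} and use $\delta\le k-2\rho+4w$. We get
\[
\log|\cF|\le f(\rho)+O(wn),\qquad\text{where } f(x)=x(m-2d)+dk+\tfrac12d^2 .
\]
The function $f$ is affine with slope $O(n)$, and $\ell\le\rho\le k/2+2w$. So it suffices to check the two values $f(\ell)$ and $f(k/2)$. Condition (1) says that $\ell\ge d/2$, and hence
\begin{align*}
f(\ell)&=\ell m+d^2-d\big(\ell-\tfrac d2\big)\le\Phi(n,k,\ell),\\
f(k/2)&=\tfrac12\,dm+\tfrac12(\ell m+d^2)\le\Phi(n,k,\ell).
\end{align*}

\medskip\noindent
\textbf{Step 5: Condition (3).}
We may assume that (1) fails, so that $\ell<d/2$. Put $\ell'=\lceil d/2\rceil$ and $k'=\ell'+d$. Let $U$ be a vector space of dimension $\ell'-\ell$. The family $\{A\oplus U:A\in\cF\}$ is an $\ell'$-avoiding family of $k'$-subspaces of $\mathbb F_q^n\oplus U$, with the same values of $d$ and $m$. We have $k'\le3\ell'$ and $k'\le2d\le m$, so the case of condition (1) applies to it. Since $k'\le 2k$ and $d^2\le dm/2$, we obtain
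\[
\log|\cF|\le\max\{dm,\ \ell'm+d^2\}+O(nk^{3/4})\le dm+O(nk^{3/4}).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stars give $\log\ex_q(n,k,\ell)\ge dm-m$ in all cases.

Suppose first that $n\ge3k-\ell$, that is, $m\ge k+d$. Then Lemma~\ref{lem:code} gives $\log\ex_q(n,k,\ell)\ge\ell m+d^2-d$. Also $n\geq 2k$ and $m\ge2d$, so Theorem~\ref{thm:upper} gives the matching upper bound.

Put $\varphi=\frac{1+\sqrt5}2$. It remains to treat the case $\varphi k\le m<k+d$. Here $d>(\varphi-1)k$, and so
\[
dm-(\ell m+d^2)\ge\varphi k(2d-k)-d^2=\big(d-(\varphi-1)k\big)\big((\varphi+1)k-d\big)\ge0 .
\]
Thus $\Phi(n,k,\ell)=dm$, and stars give the lower bound. If $m\ge2d$, then condition (3) of Theorem~\ref{thm:upper} holds. If $m<2d$, then $k-2\ell=2d-k>(\varphi-1)k$. Hence $(k-2\ell)m>\varphi(\varphi-1)k^2=k^2\ge kd$, and condition (2) holds.
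\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bil}]
The upper bound follows by viewing matrices as subspaces. For the lower bound we argue as above. The construction of Lemma~\ref{lem:code} consists of matrices, and the star is replaced by the $q^{(d-1)m}$ matrices that vanish outside the first $d-1$ rows.
\end{proof}

\section{Future work}\label{sec:future}

\subsection*{\texorpdfstring{Dimensions close to $2k$}{Dimensions close to 2k}}
For $2k\le n<3k-\ell$, the best choice in Lemma~\ref{lem:code} makes $k-x$ and $m-y$ nearly equal. If $n\ge3d$, this gives the exponent $km-d(n-d)/2-O(k)$. For $n=2k$ its main term is $(k^2+\ell^2)/2$, which beats stars once $\ell>(\sqrt2-1)k$. Is the better of this construction and the star optimal, up to a factor $q^{o(k^2)}$, throughout the range $2k\le n<3k-\ell$? Our argument only restricts to members that contain a given subspace. A proof would presumably also have to use the members contained in a given subspace.

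\subsection*{Exact results}
Suppose that $n\ge 3k$ and $(k-2\ell)(n-k)\ge(1+\varepsilon)(k-\ell)^2$, and that $k$ is large in terms of $\varepsilon$. Are stars the only extremal families? By Lemma~\ref{lem:code}, the factor $1+\varepsilon$ cannot be replaced by $1-\varepsilon$.

\subsection*{The error term}
The error term in Theorem~\ref{thm:main} is always small compared with $\Phi$, but it is small compared with $k^2$ only for $n=o(k^{5/4})$. It would be interesting to know whether, for $n\ge 3k$, the larger of the two constructions is always optimal up to a constant factor, as it is in Proposition~\ref{prop:const}.

\end{document}
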